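\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[BPLG from projections by random selection]{Big pieces of Lipschitz graphs from $L^{2}$ projections: a short proof by random selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

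\begin{document}

\begin{abstract}
Martikainen and Orponen proved that an Ahlfors--David regular set has big
pieces of Lipschitz graphs if, in every ball, a large subset has projections
bounded in $L^{2}$ on average over a ball of planes. We give a short proof,
in all dimensions and codimensions. The iterated stopping time construction
of the graph is replaced by one independent random choice at each scale.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note gives a short and self-contained proof of the theorem of
H.~Martikainen and T.~Orponen \cite{MO} on projections and \emph{big pieces
of Lipschitz graphs}. The definitions and the statement come first, followed
by an account of earlier work and by the reduction of the theorem to its two
ingredients.

Throughout, $0 < n < d$ are integers, and balls are closed.

\begin{definition}[$n$-ADR]
We call $E \subset \R^{d}$ \emph{$n$-Ahlfors--David regular}, with ADR
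constants $0 < C_{1} \leq C_{2} < \infty$, if
\[
C_{1}r^{n} \leq \calH^{n}(E \cap B(x,r)) \leq C_{2}r^{n},
\qquad x \in E, \ 0 < r \leq \diam(E).
\]
\end{definition}

Note that the upper bound then holds for all $r > 0$.

Let $G(d,n)$ be the set of $n$-dimensional subspaces of $\R^{d}$, and let
$\pi_{V}$ be the orthogonal projection onto $V$. Balls in $G(d,n)$ refer to
the metric $\|\pi_{V} - \pi_{W}\|$ given by the operator norm. The orthogonal
group acts transitively and isometrically on this compact space, and
$\gamma_{d,n}$ is the invariant Borel probability measure, see
\cite[Chapter 3]{Mat}. An \emph{$L$-Lipschitz graph over} $W \in G(d,n)$ is a
set $\{w + A(w) : w \in W\}$, where $A \colon W \to W^{\perp}$ is
$L$-Lipschitz.

\begin{definition}[BPLG and $n$-UR]
Let $E \subset \R^{d}$ be $n$-ADR. We say that $E$ has \emph{big pieces of
Lipschitz graphs} (BPLG) if, for some $L < \infty$ and $c > 0$, every ball
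$B(x,r)$ with $x \in E$ and $0 < r \leq \diam(E)$ admits an $L$-Lipschitz
graph $\Gamma$ with
\[
\calH^{n}(E \cap B(x,r) \cap \Gamma) \geq cr^{n}.
\]
We say that $E$ is \emph{$n$-uniformly rectifiable} ($n$-UR) if the same
holds with $\Gamma$ an $L$-Lipschitz image of a ball of radius $r$ in
$\R^{n}$. (One usually also asks that $E$ be closed; this plays no role here.)
\end{definition}

The first property implies the second, since the part of a graph inside
$B(x,r)$ lies over a ball of radius $r$. Here is the result to be proved. A
measure on $V$ is identified with its density with respect to $\calH^{n}$.

\begin{thm}[Martikainen--Orponen]\label{maingen}
Let $E \subset \R^{d}$ be $n$-ADR, and let $\kappa > 0$ and $C < \infty$.
Assume that to all $x \in E$ and $0 < r \leq \diam(E)$ there correspond an
$\calH^{n}$-measurable set $E_{x,r} \subset E \cap B(x,r)$ and a plane
$V_{x,r} \in G(d,n)$ such that
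\begin{enumerate}
\item $\calH^{n}(E_{x,r}) \geq \kappa r^{n}$, and
\item $\pi_{V\sharp}\calH^{n}|_{E_{x,r}} \in L^{2}(V)$ for
$\gamma_{d,n}$-almost every $V \in B(V_{x,r},\kappa)$, with
\[
\int_{B(V_{x,r},\kappa)} \|\pi_{V\sharp}\calH^{n}|_{E_{x,r}}\|_{L^{2}(V)}^{2}
\, d\gamma_{d,n}(V) \leq Cr^{n}.
\]
\end{enumerate}
Then $E$ has BPLG, and is therefore $n$-UR.
\end{thm}

Conversely, sets with BPLG are easily seen to satisfy these hypotheses
\cite[Proposition 1.4]{MO}, so the theorem characterises BPLG.

\begin{remark}
The constant implicit in $\lesssim$ may depend on $d$, $\kappa$ and the ADR
constants, but never on $C$. If the symbol carries subscripts, the constant
depends only on those.
\end{remark}

Let us place the theorem among related results. It was motivated by a
question of G.~David and S.~Semmes \cite{DS}: do big projections in plenty of
directions imply BPLG? Orponen \cite{Or} later answered this affirmatively,
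and D.~D\k{a}browski \cite{Da2} showed that a $1$-ADR set in the plane with
large Favard length contains a big piece of a Lipschitz graph. These deeper
theorems have long proofs, both of which use results from \cite{MO}.

The proof in \cite{MO} has two steps. The first finds a large subset which
meets the cone at each of its points in at most $M$ dyadic scales. A.~Chang
and X.~Tolsa \cite{CT} recast the estimate behind this step as an inequality
for a \emph{conical energy}, which they proved with the Fourier transform, and
D\k{a}browski \cite{Da1} characterised BPLG by such energies. The second and
harder step extracts a Lipschitz graph from the subset. In \cite{MO}, the cone
is covered by one-sided cones, and for each of these a deletion algorithm with
two stopping conditions is run $M$ times. The papers \cite{Da1,Da2} rely on
this construction, and we know of no earlier alternative to it.

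We keep the two steps. The main new point is that the second one can be done
in a few lines, with no induction, no reduction to one-sided cones and no
regularity assumption. The first step is a streamlined version of the
arguments in \cite{MO,CT,Da1}. It needs no discretisation, maximal function,
Fourier transform, or volume asymptotics for balls in $G(d,n)$. Besides basic
measure theory, we use only the $5r$-covering theorem and Kirszbraun's
theorem.

\subsection{Outline of the proof}
As in \cite{MO}, each ball is treated on its own.

\begin{thm}\label{main}
Let $E_{0} \subset \R^{d}$ be $n$-ADR, let $E_{1} \subset E_{0} \cap B(0,1)$
be $\calH^{n}$-measurable, and write $\mu := \calH^{n}|_{E_{1}}$. Let
$W \in G(d,n)$, $0 < \kappa \leq 1$ and $C < \infty$, and assume that
\begin{itemize}
\item[(i)] $\calH^{n}(E_{1}) \geq \kappa$, and
\item[(ii)] $\pi_{V\sharp}\mu \in L^{2}(V)$ for $\gamma_{d,n}$-almost every
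$V \in B(W,\kappa)$, with
\[
\int_{B(W,\kappa)} \|\pi_{V\sharp}\mu\|_{L^{2}(V)}^{2} \, d\gamma_{d,n}(V) \leq C.
\]
\end{itemize}
Then some $(60/\kappa)$-Lipschitz graph $\Gamma$ over $W$ satisfies
\[
\calH^{n}(E_{1} \cap \Gamma) \geq \frac{\kappa}{2}\, e^{-bC},
\]
where $b < \infty$ depends only on $d$, $\kappa$ and the ADR constants of
$E_{0}$.
\end{thm}

This implies Theorem \ref{maingen}. Indeed, the hypotheses of that theorem
persist when $\kappa$ is decreased, so we may take $\kappa \leq 1$. The map
$y \mapsto (y - x)/r$ preserves ADR and Lipschitz constants, and turns (1) and
(2) into (i) and (ii) with $W = V_{x,r}$.

From now on, the plane $W$ is fixed.

\begin{definition}[Cones and bad scales]
For $x \in \R^{d}$ and $0 < \theta < 1$, let
\[
X(x,\theta) := \{y \in \R^{d} : |\pi_{W}(x - y)| \leq \theta|x - y|\}.
\]
If $F \subset \R^{d}$ is compact, the set of \emph{bad scales} of $x \in F$ is
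\[
J_{F,\theta}(x) := \{j \in \Z : 2^{j} \leq |x - y| \leq 2^{j + 1}
\text{ for some } y \in F \cap X(x,\theta)\}.
\]
\end{definition}

Each set $F_{j} := \{x \in F : j \in J_{F,\theta}(x)\}$ is compact, being a
projection of a compact subset of $F \times F$. In particular,
$\# J_{F,\theta} = \sum_{j} 1_{F_{j}}$ is a Borel function on $F$.

The main lemma bounds the average number of bad scales.

\begin{lemma}\label{mainLemma}
In the setting of Theorem \ref{main}, let $\theta := \kappa/60$. Then there is
a compact set $F \subset \R^{d}$ with
\[
\mu(F) \geq \frac{\kappa}{2} \qquad \text{and} \qquad
\int_{F} \# J_{F,\theta}(x) \, d\mu(x) \lesssim C.
\]
\end{lemma}

The main proposition says that, in passing to a graph, each bad scale costs
only a constant factor.

\begin{proposition}\label{mainProposition}
There is $p = p(d) \in (0,1)$ with the following property. For every compact
set $F \subset \R^{d}$, every finite Borel measure $\mu$ on $\R^{d}$ and every
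$0 < \theta < 1$, some $(1/\theta)$-Lipschitz graph $\Gamma$ over $W$
satisfies
\[
\mu(F \cap \Gamma) \geq \int_{F} p^{\# J_{F,\theta}(x)} \, d\mu(x).
\]
Here $p^{\infty} := 0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta$ and $F$ from Lemma \ref{mainLemma}, so that
\[
M := \frac{1}{\mu(F)} \int_{F} \# J_{F,\theta} \, d\mu \lesssim C,
\]
and take $\Gamma$ from Proposition \ref{mainProposition}. Since
$t \mapsto p^{t}$ is convex, Jensen's inequality gives
\[
\calH^{n}(E_{1} \cap \Gamma) = \mu(\Gamma) \geq \mu(F)\,p^{M}
\geq \frac{\kappa}{2}\, e^{-bC}. \qedhere
\]
\end{proof}

\section{Proof of the main lemma}

In this section we work under the hypotheses of Theorem \ref{main}, and write
$\theta := \kappa/60$ and $D := \diam(E_{1}) \in (0,2]$. Since $B(0,2)$ lies in
a ball of radius $3$ centred on $E_{1}$,
\begin{equation}\label{mass}
\calH^{n}(E_{0} \cap B(0,2)) \leq 3^{n}C_{2}.
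\end{equation}
In particular, $\mu$ is finite.

We first discard the points of low density, by the covering argument of
\cite[Lemma 2.1]{MO}. Regularity is not used after this.

\begin{lemma}\label{densityLemma}
Let $\epsilon := \kappa C_{1}/(2 \cdot 15^{n}C_{2})$. The set
\[
F := \{x \in \overline{E_{1}} : \mu(B(x,r)) \geq \epsilon r^{n}
\text{ for all } 0 < r \leq D\}
\]
is compact, and $\mu(F) \geq \kappa/2$.
\end{lemma}

\begin{proof}
As balls are closed, $x \mapsto \mu(B(x,r))$ is upper semicontinuous for each
$r$. Hence $F$ is compact. Every $x \in E_{1} \setminus F$ has a radius
$0 < r_{x} \leq D$ with $\mu(B(x,r_{x})) < \epsilon r_{x}^{n}$. The
$5r$-covering theorem \cite[Theorem 2.1]{Mat} selects countably many of these
balls, say $B(x_{i},r_{i})$, which cover $E_{1} \setminus F$ and for which the
balls $B(x_{i},r_{i}/5) \subset B(0,2)$ are disjoint. By lower regularity and
\eqref{mass},
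\[
\calH^{n}(E_{1} \setminus F) \leq \epsilon \sum_{i} r_{i}^{n}
\leq \frac{5^{n}\epsilon}{C_{1}} \sum_{i} \calH^{n}(E_{0} \cap B(x_{i},r_{i}/5))
\leq \frac{\kappa}{2}.
\]
The claim now follows from (i).
\end{proof}

Next, a vector in the cone is almost annihilated by many projections near
$\pi_{W}$. This is a version of \cite[Lemma A.1]{MO}, and Appendix \ref{A1}
contains a short proof.

\begin{lemma}\label{GrassmannLemma}
Let $0 < \alpha \leq 1/20$, $z \in X(0,\alpha) \setminus \{0\}$ and
$0 < \delta \leq \alpha|z|$. Then
\[
\gamma_{d,n}(\{V \in B(W,20\alpha) : |\pi_{V}z| \leq \delta\})
\gtrsim_{d,\alpha} (\delta/|z|)^{n}.
\]
\end{lemma}

We use it to bound the conical energy
\[
\calE(x) := \int_{X(x,3\theta) \setminus \{x\}} \frac{d\mu(y)}{|x - y|^{n}}.
\]
The bound is due to Chang and Tolsa \cite[Corollary 3.11]{CT}. The proof below
is the classical double counting behind Marstrand's projection theorem (see
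\cite[Theorem 9.7]{Mat}), read in the opposite direction.

\begin{lemma}\label{energyLemma}
We have $\int \calE \, d\mu \lesssim C$.
\end{lemma}

\begin{proof}
Let $\delta > 0$. If $f = \pi_{V\sharp}\mu \in L^{2}(V)$, then the
Cauchy--Schwarz inequality in the variable $v$ gives
\begin{multline*}
(\mu \times \mu)(\{(x,y) : |\pi_{V}(x - y)| \leq \delta\}) \\
= \int_{V \cap B(0,\delta)} \int_{V} f(v)f(v + h) \, d\calH^{n}(v) \, d\calH^{n}(h)
\lesssim \delta^{n}\|f\|_{L^{2}(V)}^{2}.
\end{multline*}
Integrate this over $V \in B(W,\kappa)$. By Fubini's theorem and (ii),
\[
\iint \frac{\gamma_{d,n}(\{V \in B(W,\kappa) : |\pi_{V}(x - y)| \leq \delta\})}
{\delta^{n}} \, d\mu(y) \, d\mu(x) \lesssim C.
\]
By Lemma \ref{GrassmannLemma} with $\alpha = 3\theta = \kappa/20$, the
integrand is $\gtrsim |x - y|^{-n}$ whenever $y \in X(x,3\theta)$ and
$|x - y| \geq \delta/\alpha$. So the integral of $|x - y|^{-n}$ over these
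pairs is $\lesssim C$. Let $\delta \to 0$ and use monotone convergence.
\end{proof}

It remains to observe, following \cite{MO,Da1}, that each bad scale
contributes a fixed amount to the energy.

\begin{proof}[Proof of Lemma \ref{mainLemma}]
Let $F$ be the set from Lemma \ref{densityLemma}, and fix $x \in F$. For each
$j \in J_{F,\theta}(x)$, pick $y_{j} \in F \cap X(x,\theta)$ with
$s_{j} := |x - y_{j}| \in [2^{j},2^{j + 1}]$, and let
$B_{j} := B(y_{j},\theta s_{j}/2)$. Every $u \in B_{j}$ satisfies
\[
\frac{s_{j}}{2} < |x - u| < 2s_{j} \qquad \text{and} \qquad
|\pi_{W}(x - u)| \leq \frac{3\theta s_{j}}{2} \leq 3\theta|x - u|.
\]
Thus $B_{j} \subset X(x,3\theta) \setminus \{x\}$. Also
$2^{j - 1} < |x - u| < 2^{j + 2}$ for $u \in B_{j}$, so no point belongs to
more than three of the balls $B_{j}$. Finally,
$\mu(B_{j}) \geq \epsilon(\theta s_{j}/2)^{n}$, because $y_{j} \in F$ and
$s_{j} \leq D$. Therefore
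\[
3\calE(x) \geq \sum_{j \in J_{F,\theta}(x)} \frac{\mu(B_{j})}{(2s_{j})^{n}}
\geq \epsilon \Big(\frac{\theta}{4}\Big)^{n} \# J_{F,\theta}(x).
\]
Integrate over $x \in F$ and apply Lemma \ref{energyLemma}.
\end{proof}

\section{Proof of the main proposition}

The idea comes from the probabilistic proof of Hansel's lemma in graph theory
\cite{Ha}; see also \cite{KS} and \cite[Section 3]{MV}. If the edges of a
graph are covered by bipartite graphs, then deleting a random side of each of
them leaves an independent set, and a vertex lying in $m$ of them survives
with probability $2^{-m}$. For us, the edges are the pairs $x \neq y$ with
$y \in X(x,\theta)$, and they are grouped by length. Random deletion at many
scales has also been used to find large, nearly ultrametric subsets of metric
spaces \cite{MN}. No result from these papers is needed below.

\begin{proof}[Proof of Proposition \ref{mainProposition}]
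Write $J := J_{F,\theta}$, and consider the periodic set
\[
\Lambda := \{x \in \R^{d} : \dist(x,3\Z^{d}) < 1/2\}.
\]
The distance between two points of $\Lambda$ is either less than $1$ or
greater than $2$. Let $\omega_{j}$, $j \in \Z$, be independent random vectors,
uniformly distributed in $[0,3)^{d}$, and put
$\Lambda_{j} := 2^{j}(\Lambda + \omega_{j})$. Then
\begin{equation}\label{gap}
|x - y| \notin [2^{j},2^{j + 1}] \qquad \text{for all } x,y \in \Lambda_{j}.
\end{equation}
For fixed $x$, the events $\{x \in \Lambda_{j}\}$ are independent. By
periodicity, each has probability $p := 3^{-d}\calL^{d}(B(0,1/2))$, where
$\calL^{d}$ is Lebesgue measure.

We test each point \emph{at its own bad scales only}, and keep
\[
K := \{x \in F : x \in \Lambda_{j} \text{ for all } j \in J(x)\}
= F \setminus \bigcup_{j \in \Z} (F_{j} \setminus \Lambda_{j}).
\]
The second expression shows that the condition $x \in K$ is jointly Borel in
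$x$ and $(\omega_{j})_{j \in \Z}$. A point $x \in F$ is kept with probability
$p^{\# J(x)}$, so Fubini's theorem gives
\[
\mathbb{E}\,\mu(K) = \int_{F} p^{\# J(x)} \, d\mu(x).
\]
Fix an outcome for which $\mu(K)$ is at least this large.

Suppose that $x,y \in K$ are distinct and $y \in X(x,\theta)$. Then also
$x \in X(y,\theta)$. Hence, if $j$ is chosen so that
$2^{j} \leq |x - y| \leq 2^{j + 1}$, then $j$ is a bad scale for both points.
This forces $x,y \in \Lambda_{j}$, contradicting \eqref{gap}. We conclude that
\[
|\pi_{W}(x - y)| > \theta|x - y| \qquad \text{for all distinct } x,y \in K.
\]
So $A(\pi_{W}x) := \pi_{W^{\perp}}x$, $x \in K$, defines a
$(1/\theta)$-Lipschitz map $\pi_{W}(K) \to W^{\perp}$. By Kirszbraun's theorem
\cite[2.10.43]{Fe}, a Lipschitz map from a subset of one Euclidean space to
another extends to the whole space with the same constant. The graph $\Gamma$
of such an extension of $A$ contains $K$, and the proposition follows.
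\end{proof}

\begin{remark}
If $\# J_{F,\theta} \leq M$ on $F$, which is the situation of the main
proposition in \cite{MO}, then $\mu(F \cap \Gamma) \geq p^{M}\mu(F)$. In
Proposition \ref{mainProposition}, a loss exponential in $M$ is unavoidable.
To see this, take a unit vector $e \in W^{\perp}$, and let $\mu$ be counting
measure on
\[
F := \Big\{\sum_{i = 1}^{M} a_{i}4^{i}e : a_{i} \in \{0,3\}\Big\}.
\]
If $i$ is the largest index at which two points of $F$ differ, their distance
lies strictly between $2^{2i + 1}$ and $2^{2i + 2}$. So every point has exactly
$M$ bad scales, whereas a graph over $W$ contains at most one of the $2^{M}$
points.
\end{remark}

\appendix
\section{An averaging argument on the Grassmannian}\label{A1}

We use the invariance of $\gamma_{d,n}$ to move the vector instead of the
plane. This is a local form of a standard device, compare
\cite[Lemma 3.11]{Mat}.

\begin{proof}[Proof of Lemma \ref{GrassmannLemma}]
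By homogeneity, assume that $|z| = 1$, so that $|\pi_{W}z| \leq \alpha$ and
$\delta \leq \alpha$. Write
$S := \{V \in B(W,20\alpha) : |\pi_{V}z| \leq \delta\}$.

Let $w \in B(z,4\alpha)$. Then $|w| \geq 1/2$, and $e := w/|w|$ satisfies
$|e - z| \leq 2|w - z| \leq 8\alpha$. Let $g$ be the rotation which takes $e$
to $z$ and fixes all vectors orthogonal to both (the identity, if $e = z$).
Then $\|g - I\| = |e - z| \leq 8\alpha$. Since $\pi_{gV} = g\pi_{V}g^{-1}$,
every $V \in G(d,n)$ satisfies
\[
\|\pi_{gV} - \pi_{V}\| \leq 16\alpha \qquad \text{and} \qquad
|\pi_{gV}z| = |\pi_{V}e| \leq 2|\pi_{V}w|.
\]
Thus $gV \in S$ whenever $V \in B(W,\alpha)$ and $|\pi_{V}w| \leq \delta/2$.
By invariance,
\[
\gamma_{d,n}(S) \geq \gamma_{d,n}(\{V \in B(W,\alpha) : |\pi_{V}w| \leq \delta/2\}).
\]
Integrating over $w \in B(z,4\alpha)$ and using Fubini's theorem, we get
\[
\alpha^{d}\gamma_{d,n}(S) \gtrsim_{d} \int_{B(W,\alpha)}
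\calL^{d}(\{w \in B(z,4\alpha) : |\pi_{V}w| \leq \delta/2\}) \, d\gamma_{d,n}(V).
\]
If $V \in B(W,\alpha)$, then $|\pi_{V}z| \leq 2\alpha$. Hence the product of
balls
\[
\{w \in \R^{d} : |\pi_{V}w| \leq \delta/2 \text{ and }
|\pi_{V^{\perp}}(w - z)| \leq \alpha\}
\]
is contained in $B(z,4\alpha)$, and the integrand is
$\gtrsim_{d} \delta^{n}\alpha^{d - n}$. It follows that
\[
\gamma_{d,n}(S) \gtrsim_{d} \gamma_{d,n}(B(W,\alpha))\,\alpha^{-n}\delta^{n}.
\]
Finally, $\gamma_{d,n}(B(W,\alpha))$ does not depend on $W$, by invariance, and
it is positive because finitely many balls of radius $\alpha$ cover $G(d,n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} A.~Chang and X.~Tolsa, \emph{Analytic capacity and projections},
J. Eur. Math. Soc. \textbf{22} (2020), 4121--4159.

\bibitem{Da1} D.~D\k{a}browski, \emph{Cones, rectifiability, and singular
integral operators}, Rev. Mat. Iberoam. \textbf{38} (2022), 1287--1334.

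\bibitem{Da2} D.~D\k{a}browski, \emph{Favard length and quantitative
rectifiability}, arXiv:2408.03919.

\bibitem{DS} G.~David and S.~Semmes, \emph{Quantitative rectifiability and
Lipschitz mappings}, Trans. Amer. Math. Soc. \textbf{337} (1993), 855--889.

\bibitem{Fe} H.~Federer, \emph{Geometric Measure Theory}, Springer-Verlag, 1969.

\bibitem{Ha} G.~Hansel, \emph{Nombre minimal de contacts de fermeture
n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$
variables}, C. R. Acad. Sci. Paris \textbf{258} (1964), 6037--6040.

\bibitem{KS} G.~Katona and E.~Szemer\'edi, \emph{On a problem of graph theory},
Studia Sci. Math. Hungar. \textbf{2} (1967), 23--28.

\bibitem{MO} H.~Martikainen and T.~Orponen, \emph{Characterising the big pieces
of Lipschitz graphs property using projections}, J. Eur. Math. Soc.
\textbf{20} (2018), 1055--1073.

\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean
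Spaces}, Cambridge Studies in Advanced Mathematics 44, Cambridge University
Press, 1995.

\bibitem{MN} M.~Mendel and A.~Naor, \emph{Ramsey partitions and proximity data
structures}, J. Eur. Math. Soc. \textbf{9} (2007), 253--275.

\bibitem{MV} D.~Mubayi and S.~Vishwanathan, \emph{Biclique coverings and the
chromatic number}, arXiv:0903.3048.

\bibitem{Or} T.~Orponen, \emph{Plenty of big projections imply big pieces of
Lipschitz graphs}, Invent. Math. \textbf{226} (2021), 653--709.

\end{thebibliography}
\end{document}
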